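\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Sop}{\mathcal{S}}
\newcommand{\Lc}{\mathsf{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\bP}{\mathbf{P}}

\title{Moments of the quasi-local mass, Schwarzschildian asymptotics and the ADM center of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise geometrically the asymptotically Euclidean initial data sets which are asymptotic to the Schwarzschild space-time. Consider data of any decay order $\tau>\frac12$ obeying the dominant energy condition, and regard a Bartnik-type quasi-local mass of large balls as a distribution function. We prove that its first moment is finite if and only if the matter has a finite first moment and the data approach a slice of Schwarzschild in a weighted $H^1$ sense. For time-symmetric data the same holds for the usual Bartnik mass and for the Hawking mass. As a consequence, any finite moment of order greater than one produces the Regge--Teitelboim parity conditions, relative to a slice of Minkowski space, and with them a well-defined center of mass and angular momentum. For asymptotically maximal data at rest, the first moment suffices for these charges to exist in harmonic coordinates, and this order is sharp.
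\end{abstract}

\tableofcontents

\section{Introduction}

A Newtonian system has a center of mass (COM) as soon as $\int r\,dm(r)<\infty$, where $m(r)$ is the mass within radius $r$. In general relativity the existence of the COM is usually obtained instead from conditions on the coordinates. We show here that the Newtonian criterion survives, provided $m(r)$ includes the energy of the gravitational field, and that it then determines the asymptotic geometry.

An initial data set $(M^3,g,K)$ will be smooth and complete, with one end. Its energy and momentum densities are given by
\begin{equation}
2\mu=R_g-|K|_g^2+(\tr_gK)^2,\qquad J=\dv_g\big(K-(\tr_gK)g\big),
\end{equation}
and the dominant energy condition (DEC) is $\mu\geq|J|_g$. Fix $\alpha\in(0,1)$. The data are \emph{asymptotically Euclidean} (AE) of order $\tau\in(\frac12,1)$ if the end has a chart $x$ in which
\begin{equation}\label{AE}
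g-\delta\in C^{2,\alpha}_{-\tau},\qquad K\in C^{1,\alpha}_{-1-\tau},\qquad \mu,J=O(|x|^{-2-2\tau}).
\end{equation}
The customary hypothesis $\mu,J=O(|x|^{-3-\epsilon})$ takes this form after lowering $\tau$. The ADM energy-momentum $\bP=(E,P)$ is defined by integrals over the coordinate spheres $S_r$:
\begin{equation}
E=\frac1{16\pi}\lim_{r\to\infty}\int_{S_r}(\partial_ig_{ij}-\partial_jg_{ii})\nu^j,\qquad
P_i=\frac1{8\pi}\lim_{r\to\infty}\int_{S_r}(K_{ij}-\tr_gK\,g_{ij})\nu^j .
\end{equation}
The COM, and the angular momentum associated with a rotation field $Y$, should be the limits of
\begin{equation}\label{CJ}
\frac1{16\pi E}\int_{S_r}\Big[x^k(\partial_ig_{ij}-\partial_jg_{ii})\nu^j-(g_{ik}\nu^i-g_{ii}\nu^k)\Big],\qquad
\frac1{8\pi}\int_{S_r}(K_{ij}-\tr_gK\,g_{ij})Y^i\nu^j .
\end{equation}
These limits can fail to exist, even in vacuum \cite{Huang,CN}. The classical remedy is to postulate the Regge--Teitelboim (RT) conditions \cite{RT,BOM}: in some chart, the leading part of $g-\delta$ is even and that of $K$ is odd. Often one postulates more, namely that $g$ agrees with the Schwarzschild metric to first order. There are data which admit no RT chart at all \cite{CG,CM}.

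One therefore wants to know which geometric properties lie behind these postulates. Cederbaum and Sakovich \cite[Conjecture 1]{CS} conjectured that a geometric condition on the chart makes the COM converge when $|x|\mu\in L^1$. Cederbaum and Metzger \cite[Section 3.2]{CM} ask whether Schwarzschildian asymptotics can be characterised geometrically. The closest earlier result, and our starting point, is due to Avalos \cite{Avalos}. For $K=0$ he proved that weighted $L^q$ decay of the scalar curvature and of the Cotton tensor yields a chart with a first order Schwarzschildian expansion, in which the COM converges. This is a sufficient condition. It needs no energy condition, but it involves three derivatives of $g$. The existence of RT-type expansions for $K\neq0$ is the subject of the recent preprint \cite{Ext}. In a different direction, Chen, Wang and Yau \cite{CWY} defined charges which are finite without parity conditions for data with an expansion of order one.

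Our approach replaces decay of curvature by positivity of energy. Bartnik \cite{B89} defined the mass of a region as the least ADM mass of its extensions, and predicted that minimisers are stationary; see \cite{Corvino,B05,HL} for results of this kind. Stationary vacuum ends are Schwarzschildian to first order \cite{BS}. We make both statements quantitative near infinity. If little mass can be removed by deforming the data outside $S_r$, then the data are nearly stationary on the scale $r$. Summing over scales gives the Schwarzschildian expansion. Conversely, the mass of data close to Schwarzschild can only be lowered by the square of their distance to it. In both directions the nonlinear errors can be reduced to $O(r^{1-4\tau})$, which is integrable exactly when $\tau>\frac12$.

Several tools come from earlier work. The solution operator with conic support is that of Mao and Tao \cite{MT}; see also \cite{MOT}. The idea of modifying the constraint map so as to preserve the DEC is due to Corvino and Huang \cite{CH}. Positivity of the second variation of the mass goes back to Brill and Deser \cite{BD}. Our treatment of charges relative to a background follows Chru\'sciel \cite{Chr} and Michel \cite{Michel}.

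\subsection{Main results}

\emph{Throughout, $(M,g,K)$ is AE of order $\tau\in(\frac12,1)$, satisfies the DEC, and has $E>|P|$.} We put $m=\sqrt{E^2-|P|^2}$ and $U=\bP/m$. The exponent $p$ always lies in the non-empty range
\[
1\leq p<4\tau-1 .
\]

Let $\Omega_r$ be the region enclosed by $S_r$. For $\Lambda>0$, let $\mathcal A_\Lambda(r)$ be the set of data $(g',K')$ on $M$ which satisfy the DEC, agree with $(g,K)$ on $\Omega_r$, and obey
\[
\|g'-g\|_{C^{2,\alpha}_{-\tau}}+\|K'-K\|_{C^{1,\alpha}_{-1-\tau}}+\sup|x|^{2+2\tau}|\mu'-\mu|\leq\Lambda .
\]
Define $m_\Lambda(r)$ as the infimum of the ADM mass $m'$ over $\mathcal A_\Lambda(r)$. This is Bartnik's mass of $\Omega_r$, with the extensions confined to a bounded set. It is defined for large $r$, is non-decreasing, and tends to $m$. We say that \emph{the mass has a finite moment of order $p$} if
\begin{equation}\label{moment}
\int^\infty r^p\,dm_\Lambda(r)<\infty,\qquad\text{equivalently}\qquad\int^\infty r^{p-1}\big(m-m_\Lambda(r)\big)\,dr<\infty .
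\end{equation}

Let $\mathbf g_U$ be the Schwarzschild metric of mass $m$ and four-velocity $U$, written in boosted isotropic coordinates on $\R^{1+3}$. A \emph{frame} is a smooth map
\[
X(x)=(0,x)+\zeta(x),\qquad\zeta\in C^{3,\alpha}_{1-\tau},
\]
of the end into $\R^{1+3}$. Near infinity it is a spacelike embedding, both for $\mathbf g_U$ and for the Minkowski metric $\eta$. Two charts satisfying \eqref{AE} differ by an orthogonal map and a term in $C^{3,\alpha}_{1-\tau}$ \cite{B86}, so up to that orthogonal map they have the same frames.

\begin{theorem}\label{T1}
For any $\Lambda>0$ the following are equivalent.
\begin{enumerate}
\item[(i)] The mass has a finite moment of order $p$.
\item[(ii)] There is a frame for which the data $(\bar g,\bar K)$ induced by $\mathbf g_U$ satisfy, near infinity,
\[
\int|x|^p\big(\mu+|\partial(g-\bar g)|^2+|K-\bar K|^2\big)\,dx<\infty .
\]
\end{enumerate}
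In particular, (i) depends neither on $\Lambda$ nor on the chart.
\end{theorem}

Thus the rate of convergence of one scalar quantity decides whether the whole pair $(g,K)$ is Schwarzschildian. Nothing is assumed about the linear momentum or the mean curvature beyond the standing hypotheses.

For large $r$, the sphere $S_r$ is outer-minimising in every member of $\mathcal A_\Lambda(r)$, because the spheres outside it are mean convex. Hence the unrestricted Bartnik mass, taken over outer-minimising extensions, is at most $m_\Lambda(r)$, and the second condition in \eqref{moment} for that mass also implies (ii). We prove the converse for the unrestricted mass when $K=0$. In that case let $m_B(\Omega)$ be the infimum of the ADM masses of AE manifolds with $R\geq0$ which contain $\Omega$ with outer-minimising boundary. Let $m_H(\Sigma)=\sqrt{|\Sigma|/16\pi}\,\big(1-\frac1{16\pi}\int_\Sigma H^2\big)$ be the Hawking mass.

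\begin{theorem}\label{T2}
If $K=0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\int^\infty r^{p-1}\big(m-m_B(\Omega_r)\big)\,dr<\infty$.
\item[(b)] There are connected outer-minimising surfaces $\Sigma_j\subset\Omega_{2^j}$, for $j$ large, such that $\sum_j2^{jp}\big(m-m_H(\Sigma_j)\big)<\infty$.
\item[(c)] In some chart of order $\tau$ one has $g=\big(1+\frac m{2|x|}\big)^4\delta+h$ with $\int|x|^p\big(R_g+|\partial h|^2\big)dx<\infty$.
\end{enumerate}
\end{theorem}

When all derivatives of $g$ decay at the rates corresponding to $\tau$, this has a pointwise form (Remark \ref{pointwise}): $m-m_B(\Omega_r)=O(r^{-1-\epsilon})$ for some $\epsilon>0$ if and only if, for some $\epsilon'>0$ and some chart,
\[
g=\Big(1+\frac{2m}{|x|}\Big)\delta+O_2(|x|^{-1-\epsilon'}),\qquad R_g=O(|x|^{-4-\epsilon'}).
\]
For $R_g\geq0$, the kind of expansion from which \cite{Avalos} derives the COM thus has a necessary and sufficient geometric criterion.

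We now turn to the charges. Call $X$ an \emph{RT frame of order $p$} if the data $(\mathring g,\mathring K)$ which it induces from $\eta$ satisfy
\begin{equation}\label{RTframe}
(g-\mathring g,\,K-\mathring K)=(\gamma^{(1)},K^{(1)})+(h,k),\qquad\int|x|^p(|\partial h|^2+|k|^2)\,dx<\infty,
\end{equation}
where $\gamma^{(1)}$ is smooth, even and homogeneous of degree $-1$, and $K^{(1)}$ is smooth, odd and homogeneous of degree $-2$. For $X=(0,x)$ these are the RT conditions in integral form. To a frame and a Killing field $\mathbf Z$ of $\eta$ one associates the usual Hamiltonian flux. We average it over radii comparable to $R$, as is natural in Sobolev classes, and write $\mathcal Q(X,\mathbf Z)$ for the limit as $R\to\infty$; see \eqref{charge}. For $X=(0,x)$, boosts and rotations give the averaged limits of \eqref{CJ}.

\begin{theorem}\label{T3}
Suppose that the mass has a finite moment of order $p>1$. Then RT frames of order $p$ exist, and in each of them all ten charges $\mathcal Q(X,\mathbf Z)$ exist. For any two such frames $X,X'$ there is $c\in\R^{1+3}$ with $\mathcal Q(X',\cdot)=\mathcal Q(X+c,\cdot)$.
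\end{theorem}

So the COM and angular momentum are determined up to a choice of origin, as in special relativity. The theorem applies, for instance, to the graphical slices of Schwarzschild in \cite{CN,CM}, for which \eqref{CJ} may diverge. To use a chart rather than a frame, one must restrict the slicing.

\begin{theorem}\label{T4}
Suppose that the mass has a finite moment of order $p$ and that $\int|x|^p(\tr_gK)^2<\infty$. Let $x$ be any harmonic chart of order $\tau$. Then $(0,x)$ is an RT frame of order $p$. If $p>1$, or if $p=1$ and $P=0$, the averages of the integrals \eqref{CJ} converge.
\end{theorem}

Harmonic charts always exist \cite{B86}. The case $p=1$ has the shape proposed in \cite{CS}: the condition on the chart is harmonicity, and the first moment of $\mu$ is replaced by that of the total mass. The order one cannot be lowered (Remark \ref{sharp}). If $p>1$ and all derivatives decay, the RT conditions hold pointwise and no averaging is needed (Remark \ref{pointwise}). We do not claim that a finite moment is necessary for parity. As in Newtonian theory, a symmetric system may have a COM only as a principal value.

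\medskip
Section \ref{S2} collects conventions and tools. Section \ref{S3} constructs the deformations which lower the mass, and Section \ref{S4} derives the Schwarzschildian expansion from them. Section \ref{S5} contains the lower bounds for the quasi-local mass and completes the proofs of Theorems \ref{T1} and \ref{T2}. Theorems \ref{T3} and \ref{T4} are proved in Section \ref{S6}.

\section{Preliminaries}\label{S2}

\subsection{Geometric conventions}

The signature is $(-+++)$, and $K=-\frac12\mathcal L_ng$ for the future unit normal $n$. We describe data by
\[
z=(\gamma,\pi),\qquad\gamma=g-\delta,\qquad\pi^{ij}=\sqrt{\det g}\,(K^{ij}-\tr_gK\,g^{ij}),
\]
and extend $z$ from a neighbourhood of infinity to $\R^3$ by a cut-off. The DEC then holds for large $|x|$. Traces, divergences, integrals and the $L^2$ pairing $\langle\cdot,\cdot\rangle$ are Euclidean. We set
\[
v=P/E,\qquad V=(1,-v),\qquad\partial_v=v^i\partial_i,\qquad\Delta_v=\Delta-\partial_v^2 .
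\]
Since $|v|<1$, the operator $\Delta_v$ is the Laplacian after a linear change of variables. A dot denotes the Euclidean product, so that $V\cdot\bP=E-v\cdot P$.

The constraints linearised at flat space, and their adjoint, are
\[
\Lc_0(h,w)=\partial_i\partial_jh_{ij}-\Delta\tr h,\qquad\Lc_i(h,w)=2\partial_jw^{ij},\qquad
\Lc^*(N,Y)=(\partial^2N-\Delta N\,\delta,\,-\mathcal L_Y\delta).
\]
A perturbation $\mathbf h$ of $\eta$, with $\mathbf h_{00}=-2N$, induces on $\{t=0\}$ the linearised data
\begin{equation}\label{lindata}
h_{ij}=\mathbf h_{ij},\qquad w=k-(\tr k)\delta,\qquad k_{ij}=\tfrac12(\partial_i\mathbf h_{0j}+\partial_j\mathbf h_{0i}-\partial_t\mathbf h_{ij}).
\end{equation}
If $G'$ denotes the linearised three-dimensional Einstein tensor, the linearised Einstein tensor of $\mathbf h$ is
\begin{equation}\label{linG}
\mathbf G^{0\nu}=\tfrac12\Lc_\nu(h,w),\qquad\mathbf G^{ij}=(G'h)_{ij}-\partial_tw^{ij}-\partial_i\partial_jN+\Delta N\,\delta_{ij}.
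\end{equation}
For $\mathbf h=\mathcal L_\zeta\eta$ with $\zeta=(\zeta^0,\vec\zeta\,)$, the linearised data are
\[
\G\zeta=(\mathcal L_{\vec\zeta}\,\delta,\ \Delta\zeta^0\,\delta-\partial^2\zeta^0),\qquad\text{and}\qquad\Lc\G\zeta=0 .
\]

\subsection{Analytic tools}

Let $\jx=(1+|x|^2)^{1/2}$, $L^2(q)=L^2(\jx^qdx)$ and $\B=C^{2,\alpha}_{-\tau}\times C^{1,\alpha}_{-1-\tau}$. For a pair $y=(h,w)$ put
\[
|y|_*=|\partial h|+\jx^{-1}|h|+|w|,\qquad\|y\|^2=\int|y|_*^2,\qquad\Hs(q)=\{y:|y|_*\in L^2(q)\}.
\]
Since $\tau>\frac12$, we have $\B\subset\Hs(0)$. For $q>-1$, Hardy's inequality gives $\|\jx^{-1}(h-c)\|_{L^2(q)}\leq C\|\partial h\|_{L^2(q)}$ for some constant $c$, which is zero if $h\to0$. Dually, $\|f\|_{\dot H^{-1}}\leq C\|\jx f\|_{L^2}$.

We write $y\approx y'$ if $|y-y'|_*=O(|x|^{-1-2\tau})$. Such differences lie in $\Hs(p)$ because $p<4\tau-1$. Their norm over $\{|x|>r\}$ is $O(\sigma)$, where
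\[
\sigma=\sigma(r)=r^{\frac12-2\tau}.
\]
We fix a dyadic partition of unity $\sum_{j\geq0}\chi_j=1$, with $\chi_j\geq0$ supported in $A_j$, where $A_0=B_4$ and $A_j=\{2^j<|x|<2^{j+2}\}$.

The next lemma lists standard facts of potential theory. Its second item is the Calder\'on--Zygmund theorem for the weight $\jx^q$ \cite[Chapter V]{Stein}, together with Plancherel's theorem.

\begin{lem}\label{potential}
Let $k$ be smooth on $\R^3\setminus\{0\}$ and homogeneous of degree $d-3$, with $d\in\{1,2\}$.
\begin{enumerate}
\item For $d<s<3$, the map $f\mapsto k*f$ is bounded from $C^{l,\alpha}_{-s}$ to $C^{l+d,\alpha}_{d-s}$ and preserves smoothness.
\item The map $f\mapsto\partial^d(k*f)$ is bounded on $L^2(q)$ for $|q|<3$, and $\|\partial^{d-1}(k*f)\|_{L^2}\leq C\|f\|_{\dot H^{-1}}$.
\item If $d=2$ and $|f|\leq C\jx^{-2-2\tau}$, then $k*f=(\int f)\,k+O_1(|x|^{-2\tau})$.
\end{enumerate}
Moreover, $\Delta$ and $\Delta_v$ have bounded right inverses $C^{1,\alpha}_{-1-\tau}\to C^{3,\alpha}_{1-\tau}$.
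\end{lem}

\subsection{The constraint map}

Let $\Phi(z)=2\sqrt{\det g}\,(\mu,J)$. Explicitly,
\[
\Phi_0=\sqrt{\det g}\,R_g-\frac{|\pi|_g^2-\frac12(\tr_g\pi)^2}{\sqrt{\det g}},\qquad\Phi_i=2\partial_j(g_{ik}\pi^{jk})-\pi^{jk}\partial_ig_{jk}.
\]
Therefore
\begin{equation}\label{structure}
\Lc z=\Phi(z)+\partial_i\fa^i(z)+\fq(z).
\end{equation}
Here $\fa^i$ is linear and $\fq$ is quadratic in $(\partial\gamma,\pi)$. Their coefficients are smooth functions of $\gamma$, and those of $\fa^i$ vanish at $\gamma=0$. In particular,
\begin{equation}\label{ADM}
\Lc z=O(\jx^{-2-2\tau}),\qquad16\pi\,\bP=\int_{\R^3}\Lc z .
\end{equation}
It follows that $\bP'=\bP+O(r^{1-2\tau})$ uniformly on $\mathcal A_\Lambda(r)$. This is why $m_\Lambda(r)$ is defined for large $r$ and tends to $m$.

Let $\fa_2,\fq_2$ be the quadratic Taylor parts of $\fa,\fq$ at $z=0$. Suppose that $\bar z$ and $u$ are bounded in $\B$ and that the metrics involved are uniformly positive. Taylor's formula gives
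\begin{gather}
|\fa(\bar z+u)-\fa(\bar z)|+\jx\,|\fq(\bar z+u)-\fq(\bar z)|\leq C\jx^{-\tau}|u|_*,\label{Ta}\\
\fq(\bar z+u)-\fq(\bar z)=\fq_2(\bar z+u)-\fq_2(\bar z)+O(\jx^{-1-2\tau}|u|_*).\label{Tb}
\end{gather}
If moreover $\Phi(\bar z)=0$, then
\begin{equation}\label{Tc}
D\Phi_{\bar z}u=\Phi(\bar z+u)+\partial_i\big(\fa_2^i(u)+O(\jx^{1-\tau}|u|_*^2)\big)+\fq_2(u)+O(\jx^{-\tau}|u|_*^2).
\end{equation}

Define $Q(u)=\int V\cdot\fq_2(u)$. The quadratic part of $\int R_{\delta+h}\,dV_{\delta+h}$ is $-\frac12\langle G'h,h\rangle$, and $\fq_i=\pi^{jk}\partial_i\gamma_{jk}$. Hence $Q(u)=\frac12\langle\D u,u\rangle$ for the symmetric operator
\begin{equation}\label{D}
\D(h,w)=\big(G'h+\partial_vw,\ 2w-(\tr w)\delta-\partial_vh\big).
\end{equation}
Boundary terms which are bilinear in elements of $\B$ are $O(R^{1-2\tau})$ on $S_R$, and we drop them without comment.

\begin{lem}\label{TT}
Each smooth $y\in\B$ can be written as $y=y^{TT}+\G\theta+y^c$. Here $y^{TT}$ is the Fourier projection of $y$ onto trace-free, divergence-free pairs, $\theta$ is smooth, and
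\[
\|\theta\|_{C^{3,\alpha}_{1-\tau}}\leq C\|y\|_\B,\qquad\|y^c\|\leq C\|\Lc y\|_{\dot H^{-1}}.
\]
Furthermore, $Q(y)\geq c\|y^{TT}\|^2-C\|\Lc y\|_{\dot H^{-1}}\|y\|$ with $c>0$.
\end{lem}

\begin{proof}
Let $y=(h,w)$ and $\Pi_{ij}=\delta_{ij}-\partial_i\partial_j\Delta^{-1}$. Solve
\[
\Delta\vec\theta=\dv h-\tfrac12\partial\Delta^{-1}\dv\dv h,\qquad\Delta\theta^0=\tfrac12\Pi_{ij}w^{ij},
\]
and put $y^c=(-\frac12\Pi\Delta^{-1}\Lc_0y,\ w-\Pi w\Pi)$. The decomposition is an algebraic identity in Fourier space, and the bounds follow from Lemma \ref{potential}.

A computation gives $\D\G\theta=\Lc^*(-\partial_v\theta^0,\ \partial\theta^0+\partial_v\vec\theta\,)$. Since $\Lc$ annihilates $y^{TT}$ and $\G\theta$, we obtain $Q(y-y^c)=Q(y^{TT})$. Finally, on trace-free, divergence-free pairs,
\[
Q(h,w)=\int\big(\tfrac14|\partial h|^2+|w|^2-w\cdot\partial_vh\big)\geq(1-|v|)\int\big(\tfrac14|\partial h|^2+|w|^2\big).\qedhere
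\]
\end{proof}

\subsection{Slices of the Schwarzschild space-time}

Put $\varrho(X)^2=\eta(X,X)+\eta(U,X)^2$. Then
\[
\mathbf g_U=\eta+\mathbf k_U+O_\infty(\varrho^{-2}),\qquad\mathbf k_U=\frac{2m}\varrho\big(\eta+2U^\flat\otimes U^\flat\big),
\]
and the constant vector field $U$ is Killing for $\mathbf g_U$. Let $z_U$ be the linearised data of $\mathbf k_U$. Its first component is even and homogeneous of degree $-1$, and its second is odd and homogeneous of degree $-2$.

For a frame $X=(0,x)+\zeta$, let $\bar z[X]$ and $\mathring z[X]$ be the data induced by $\mathbf g_U$ and by $\eta$. Near infinity they are vacuum data in $\B$, and
\begin{equation}\label{slice}
\bar z[X]\approx z_U+\G\zeta,\qquad\mathring z[X]\approx\G\zeta .
\end{equation}
The ADM flux of $\G\zeta$ vanishes, so $\bar z[X]$ has energy-momentum $mU$. By \eqref{slice} and Hardy's inequality, condition (ii) of Theorem \ref{T1} says precisely that
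\begin{equation}\label{star}
|x|^p\mu\in L^1\quad\text{and}\quad z-z_U-\G\zeta\in\Hs(p)\ \text{ near infinity, for some smooth }\zeta\in C^{3,\alpha}_{1-\tau}.
\end{equation}

We shall also use Moncrief's theorem \cite{Moncrief}. If a Killing field of a vacuum space-time equals $Nn+Y$ along a slice with data $\bar z$, then $\lambda=(N,-Y)$ satisfies $D\Phi_{\bar z}^*\lambda=0$. The sign of $Y$ reflects our convention for $K$. We call $\lambda$ the \emph{Killing data} of the field.

\section{Deformations which lower the mass}\label{S3}

In this section we define a tensor $\rho$ which measures the failure of the data to be stationary, and we show that the mass can be lowered by the square of its norm. The deformation must leave $\Omega_r$ untouched, so we need a right inverse of $\Lc$ which propagates outwards.

\begin{lem}\label{rightinverse}
There is a bounded operator $\Sop:C^{0,\alpha}_{-2-\tau}(\R^3;\R^4)\to\B$ with $\Lc\Sop f=f$ and $\|\Sop f\|\leq C\|f\|_{\dot H^{-1}}$. If $f$ vanishes on $B_r$ with $r\geq1$, so does $\Sop f$. The transpose $\Sop^*$ maps $C^{0,\alpha}_{-2-\tau}\times C^{1,\alpha}_{-1-\tau}$ boundedly to $C^{2,\alpha}_{-\tau}$.
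\end{lem}

\begin{proof}
Take a finite smooth partition of unity $\{\beta_a\}$ on $\R^3$ such that, for $|x|\geq1$, each $\beta_a$ is homogeneous of degree zero and supported in a cone $\mathcal C_a$ of half-angle $\pi/4$. Let $\vartheta_a\in C^\infty(S^2)$ be supported in $\mathcal C_a$ and have integral one. As in \cite{MT}, put
\[
k_a^{ij}=\vartheta_a\Big(\frac x{|x|}\Big)\frac{x^ix^j}{|x|^3},\qquad k_a^i=\partial_jk_a^{ij}=\vartheta_a\Big(\frac x{|x|}\Big)\frac{x^i}{|x|^3},
\]
so that $\partial_ik_a^i$ is the Dirac mass. Define $\Sop f=(h,w)$ by
\[
h_{ij}-(\tr h)\delta_{ij}=\sum_ak_a^{ij}*(\beta_af_0),\qquad
2w^{ij}=\sum_a\big[k_a^i*(\beta_af_j)+k_a^j*(\beta_af_i)-\partial_lk_a^{ij}*(\beta_af_l)\big].
\]
Then $\Lc\Sop f=f$. The support property holds because $|x+x'|\geq|x|$ for $x,x'\in\mathcal C_a$. By Hardy's inequality, multiplication by $\beta_a$ is bounded on $\dot H^{1}$, and hence on $\dot H^{-1}$. The bounds now follow from Lemma \ref{potential}.
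\end{proof}

Define the smooth fields
\begin{equation}\label{rho}
\xi=(N,Y)=\Sop^*\D z\in C^{2,\alpha}_{-\tau},\qquad\rho=(\rho_1,\rho_2)=\D z-\Lc^*\xi\in C^{0,\alpha}_{-2-\tau}\times C^{1,\alpha}_{-1-\tau},
\end{equation}
and put
\[
d_j^2=\|\chi_j\rho_1\|_{\dot H^{-1}}^2+\|\chi_j\rho_2\|_{L^2}^2 .
\]
For $f\in C^{0,\alpha}_{-2-\tau}$ we have $\langle\D z,\Sop f\rangle=\langle\xi,f\rangle$ by Fubini's theorem, since $2+2\tau>3$.

\begin{prop}\label{lower}
Given $\Lambda>0$, there are $c,C>0$ with the following property. For all large $j$, the set $\mathcal A_\Lambda(2^j)$ contains data of mass
\[
m'\leq m-c\Big(d_j^2+\int\chi_j\mu\Big)+C\,2^{j(1-4\tau)}.
\]
If $K=0$, these data have $K'=0$.
\end{prop}

\begin{proof}
Write $r=2^j$, $\chi=\chi_j$, $d=d_j$ and $\Phi=\Phi(z)$. Constants will not depend on $j$ or on the small parameter $t>0$ introduced below. Let
\[
u=\big(\chi(-\Delta)^{-1}(\chi\rho_1),\ \chi^2\rho_2\big).
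\]
Then $\langle\rho,u\rangle=d^2$, $\|u\|\leq Cd$ and $\|u\|_\B\leq C$.

\emph{Step 1: the deformation.} We look for $z'=z+y$ with
\[
y=(h,w)=-t(u-\Sop\Lc u)+\Sop f,
\]
where $f\in C^{0,\alpha}_{-2-\tau}$ vanishes on $B_r$. Then $y$ vanishes on $B_r$ and $\Lc y=f$. Let $\mathsf M(h)$ be the block diagonal matrix with blocks $1$ and $(g+h)^{1/2}g^{-1/2}$. We impose
\begin{equation}\label{modified}
\Phi(z+y)=(1-t\chi)\,\mathsf M(h)\,\Phi .
\end{equation}
The second block of $\mathsf M(h)$ carries the $g$-norm of covectors to the $(g+h)$-norm. Thus \eqref{modified} preserves the DEC. By \eqref{structure}, it is equivalent to
\begin{equation}\label{fixed}
f=-t\chi\Phi+F(y),
\end{equation}
where
\[
F(y)=\partial_i\big(\fa^i(z+y)-\fa^i(z)\big)+\fq(z+y)-\fq(z)+(1-t\chi)(\mathsf M(h)-1)\Phi .
\]
We have $F(0)=0$. On bounded sets of pairs vanishing on $B_r$, the map $F:\B\to C^{0,\alpha}_{-2-\tau}$ has Lipschitz constant $O(r^{-\tau})$. For large $r$, the contraction principle solves \eqref{fixed} with $\|y\|_\B\leq Ct$.

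The solution is smooth. Indeed, \eqref{fixed} has the form $f+\sum_lb_lT_lf=f_*$, where the $T_l$ are singular integral operators of order zero and the $b_l$ are small in $C^{0,\alpha}$. If $f\in C^{k,\alpha}_{loc}$, then $b_l$, $f_*$ and the commutators of the $T_l$ with cut-offs applied to $f$ all lie in $C^{k+1,\alpha}_{loc}$. Localising and taking difference quotients gives $f\in C^{k+1,\alpha}_{loc}$.

Since also $|\mu'-\mu|\leq Ct\mu$, the new data lie in $\mathcal A_\Lambda(r)$ for small $t$. If $K=0$, then $v$, $Y$ and $\rho_2$ vanish, and the iteration stays among pairs with $w=0$.

\emph{Step 2: its size.} By \eqref{Ta}, $F(y)=\partial_iF^i+F^0$ with $|F^i|+|x||F^0|\leq C|x|^{-\tau}|y|_*$. Hence
\begin{equation}\label{Fbounds}
\|F(y)\|_{\dot H^{-1}}\leq Cr^{-\tau}\|y\|,\qquad|\langle\xi,F(y)\rangle|\leq C\sigma\|y\|.
\end{equation}
Also $\|\chi\Phi\|_{\dot H^{-1}}\leq C\sigma$. Lemma \ref{rightinverse} gives $\|y\|\leq Ct(d+\sigma)+Cr^{-\tau}\|y\|$, and so $\|y\|\leq Ct(d+\sigma)$.

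\emph{Step 3: its mass.} By \eqref{ADM}, \eqref{fixed} and \eqref{Tb},
\[
16\pi\,V\cdot(\bP'-\bP)=\int V\cdot f=-t\int\chi\,V\cdot\Phi+\langle\D z,y\rangle+Q(y)+O(\sigma\|y\|).
\]
By \eqref{rho} and \eqref{Fbounds},
\[
\langle\D z,y\rangle=-t\langle\rho,u\rangle+\langle\xi,f\rangle=-td^2-t\int\chi\,\xi\cdot\Phi+O(\sigma\|y\|).
\]
Since $|v|<1$ and $\xi\to0$, the DEC gives $(V+\xi)\cdot\Phi\geq c\mu$ for large $|x|$. Therefore
\[
16\pi\,V\cdot(\bP'-\bP)\leq-td^2-ct\int\chi\mu+Ct^2(d+\sigma)^2+Ct\sigma(d+\sigma).
\]
We now fix $t$ small. The reverse Cauchy--Schwarz inequality gives $m'\leq-\eta(U,\bP')=m+U^0\,V\cdot(\bP'-\bP)$, and the claim follows.
\end{proof}

\section{Schwarzschildian asymptotics}\label{S4}

In this section we show that decay of $\rho$ forces the expansion \eqref{star}. The fields $\gamma$, $N$ and $Y$ define a stationary linearised space-time metric whose Einstein tensor is small. The next lemma will show that the Bianchi identity leaves room for only one monopole term.

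\begin{lem}\label{divfree}
Let $W\in C^{0,\alpha}_{-2-\tau}$ be a divergence-free vector field. Suppose that $|\langle W,\varphi\rangle|\leq\epsilon_j\|\partial\varphi\|_{L^2}$ for all $\varphi\in C_c^\infty(A_j;\R^3)$, where $\sum_j2^{jp}\epsilon_j^2<\infty$. Then $\partial\Delta_v^{-1}W\in L^2(p)$.
\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^3;\R^3)$, let $c_j$ be its mean over $A_j$, and put $\tilde\varphi=\varphi-\partial\big(\sum_i\chi_i\,c_i\cdot x\big)$. On $A_j$,
\[
\tilde\varphi=\varphi-c_j-\partial\Big(\sum_{|i-j|\leq1}\chi_i\,(c_i-c_j)\cdot x\Big).
\]
Poincar\'e's inequality then gives $\|\partial(\chi_j\tilde\varphi)\|_{L^2}\leq C\|\partial\varphi\|_{L^2(A_{j-1}\cup A_j\cup A_{j+1})}$. Since $W$ annihilates gradients,
\[
|\langle W,\varphi\rangle|\leq\sum_j|\langle W,\chi_j\tilde\varphi\rangle|\leq C\Big(\sum_j2^{jp}\epsilon_j^2\Big)^{1/2}\|\partial\varphi\|_{L^2(-p)}.
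\]
By the Riesz representation theorem, $W=\dv F$ for a matrix field $F\in L^2(p)$. As $p<3$, Lemma \ref{potential} gives the result.
\end{proof}

\begin{prop}\label{expansion}
If $\sum_j2^{jp}\big(d_j^2+\int\chi_j|\mu|\big)<\infty$, then \eqref{star} holds.
\end{prop}

\begin{proof}
The statement on $\mu$ is immediate. Define $\mathbf h$ on $\R^{1+3}$ by
\[
\mathbf h_{00}=-2N,\qquad\mathbf h_{0i}=-Y_i,\qquad\mathbf h_{ij}=\gamma_{ij},
\]
all evaluated at $x-tv$. On functions of $x-tv$ we have $\partial_t=-\partial_v$ and $\Box=\Delta_v$. By \eqref{lindata}, \eqref{D} and \eqref{rho}, the linearised data of $\mathbf h$ are $(\gamma,\pi-s)$, where
\[
s=\tfrac12\big(\rho_2-(\tr\rho_2)\delta\big)\in L^2(p).
\]
By \eqref{linG},
\[
\mathbf G^{00}=\tfrac12\Lc_0z,\qquad\mathbf G^{0i}=\tfrac12\Lc_iz-\partial_js^{ij},\qquad\mathbf G^{ij}=\rho_1^{ij}-\partial_vs^{ij}.
\]
The hypothesis and \eqref{ADM} show that each component obeys the dyadic bounds of Lemma \ref{divfree}.

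The Bianchi identity $\partial_\mu\mathbf G^{\mu\nu}=0$ says that, for each $\nu$, the vector field $W^{i\nu}=\mathbf G^{i\nu}-v^i\mathbf G^{0\nu}$ is divergence-free. Hence $\partial\Delta_v^{-1}W^{i\nu}\in L^2(p)$. Moreover,
\begin{equation}\label{GW}
\mathbf G^{i0}=v^i\mathbf G^{00}+W^{i0},\qquad\mathbf G^{ij}=v^iv^j\mathbf G^{00}+v^iW^{j0}+W^{ij}.
\end{equation}

Let a hat denote trace reversal with respect to $\eta$. Solve $\Delta_v\zeta_\nu=\partial^\mu\hat{\mathbf h}_{\mu\nu}$ with $\zeta\in C^{3,\alpha}_{1-\tau}$, regard $\zeta$ as a function of $x-tv$, and set $\mathbf k=\mathbf h-\mathcal L_\zeta\eta$. Then $\mathbf k$ decays and satisfies $\partial^\mu\hat{\mathbf k}_{\mu\nu}=0$. Consequently $\hat{\mathbf k}=-2\Delta_v^{-1}\mathbf G$.

The fundamental solution of $\Delta_v$ is $-U^0/(4\pi\varrho)$, with $\varrho=\varrho(0,x)$. By \eqref{ADM} and Lemma \ref{potential},
\[
-2\Delta_v^{-1}\mathbf G^{00}=\frac{4m(U^0)^2}\varrho+O_1(|x|^{-2\tau}).
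\]
Together with \eqref{GW} and $U=U^0(1,v)$, this shows that $\partial\big(\hat{\mathbf k}^{\mu\nu}-4mU^\mu U^\nu/\varrho\big)\in L^2(p)$ near infinity. Equivalently, $\partial(\mathbf k-\mathbf k_U)\in L^2(p)$. Passing to the linearised data of $\mathbf h=\mathbf k+\mathcal L_\zeta\eta$, we find $(\gamma,\pi-s)-z_U-\G\zeta\in\Hs(p)$. This is \eqref{star}.
\end{proof}

\section{Lower bounds for the quasi-local mass}\label{S5}

In this section we prove the converse estimates. Expanding the mass around flat space would leave cubic errors of size $r^{1-3\tau}$, which are too large. We therefore expand around an exact slice of Schwarzschild, adapted to each competitor.

\begin{prop}\label{upper}
Let $X$ be a frame, let $e=z-\bar z[X]$, and put
\[
\varepsilon(r)^2=r^{1-4\tau}+\int_{|x|>r/4}\big(|e|_*^2+\mu\big).
\]
For each $\Lambda>0$ there is $C$ such that $m-m_\Lambda(r)\leq C\varepsilon(r)^2$ for all large $r$.
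\end{prop}

\begin{proof}
Let $z'=z+y$ belong to $\mathcal A_\Lambda(r)$. Constants will not depend on $r$ or $z'$. Decompose $y=y^{TT}+\G\theta+y^c$ by Lemma \ref{TT}, and put
\[
a=\|y^{TT}\|,\qquad b=\int_{|x|>r/2}\mu'\leq Cr^{1-2\tau}.
\]
The function $\Lc y$ vanishes on $B_r$ and is $O(|x|^{-2-2\tau})$. Hence $\|y^c\|\leq C\|\Lc y\|_{\dot H^{-1}}\leq C\varepsilon$.

\emph{Step 1: adapting the slice.} On $B_r$ we have $\G\theta=-y^{TT}-y^c$. Moreover $|\partial^2\theta|\leq C|\G\theta|_*$ pointwise. By Poincar\'e's inequality, $\theta$ is close on $B_r$ to an affine map. The symmetric part of the spatial block of that map is the mean of $\frac12\mathcal L_{\vec\theta}\,\delta$, which is also controlled by $\G\theta$. We thus find $\kappa(x)=c_0+\omega\,(0,x)$, with $c_0\in\R^{1+3}$ and $\omega\in\mathfrak{so}(1,3)$, such that
\begin{equation}\label{korn}
\sum_{l=0}^2r^{l-2}\|\partial^l(\theta-\kappa)\|_{L^2(B_r)}\leq C(a+\varepsilon),\qquad|\omega|+r^{-1}|c_0|\leq Cr^{-\tau}.
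\end{equation}
Let $T$ be the Poincar\'e transformation $T(Z)=\exp(-\omega)Z-c_0$. Let $\psi$ be a cut-off on the scale $r$, equal to $0$ for $|x|\leq r/2$ and to $1$ for $|x|\geq r$. Define
\[
X'=X+\psi\,\big(T(X+\theta)-X\big),\qquad\tilde\theta=\psi\,(\theta-\kappa),
\]
and let $\bar z'$ be the data induced by $\mathbf g_U$ on $X'$. They are vacuum data, uniformly bounded in $\B$ on $\{|x|\geq r/4\}$.

For $r/2\leq|x|\leq r$ we have $X'-X=\tilde\theta+O_2(r^{1-2\tau})$. For $|x|\geq r$, the data $\bar z'$ are induced on the frame $X+\theta$ by $T^*\mathbf g_U$. This metric is a translate of $\mathbf g_{U'}$, where $U'=\exp(\omega)U$, and near the slice it equals $\mathbf g_U+O_\infty(r^{-\tau}|x|^{-1})$. From \eqref{slice} and $\G\kappa=0$ we conclude that $\bar z'$ has energy-momentum $mU'$ and that
\[
\|\bar z'-\bar z[X]-\G\tilde\theta\|\leq C\sigma .
\]

Now set $u=\psi(2x)\,(z'-\bar z')$. The last estimate gives $\|u-(y-\G\tilde\theta)\|\leq C\varepsilon$. The pair $\G\theta-\G\tilde\theta=\G\big((1-\psi)(\theta-\kappa)\big)$ has no $TT$ part, and its norm is at most $C(a+\varepsilon)$ by \eqref{korn}. Hence
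\[
\|u\|\leq C(a+\varepsilon),\qquad\|u^{TT}\|\geq a-C\varepsilon,\qquad\|\Lc u\|_{\dot H^{-1}}\leq C\varepsilon .
\]
Lemma \ref{TT} yields
\begin{equation}\label{coercive}
Q(u)\geq ca^2-C\varepsilon^2 .
\end{equation}

\emph{Step 2: the energy.} Let $\lambda$ be the Killing data of $U$ along $X'$. Then $\lambda=U^0V+O(r^{-\tau})$ and $\partial\lambda=O(|x|^{-1-\tau})$, and $\lambda$ tends to $(U'^0,-\vec U')$ at infinity. Since $D\Phi_{\bar z'}^*\lambda=0$, the integral of $\lambda\cdot D\Phi_{\bar z'}u$ equals its boundary term at infinity, which is $-16\pi\,\eta(U',\bP'-mU')$. Inserting \eqref{Tc}, we get
\[
16\pi\big(-\eta(U',\bP')-m\big)=I+\int_{|x|>r/2}\lambda\cdot\Phi(z')+U^0Q(u)+O(r^{-\tau}\|u\|^2),
\]
where $I$ is the integral of $\lambda\cdot\Phi(\bar z'+u)$ over $\{r/4<|x|<r/2\}$.

On that annulus $X'=X$ and $z'=z$, so $I$ does not depend on $z'$. For $z'=z$ we have $U'=U$ and the left-hand side vanishes. This shows that $|I|\leq C\varepsilon^2$. For general $z'$, the DEC gives $\lambda\cdot\Phi(z')\geq c\mu'$. With \eqref{coercive} we obtain, for large $r$,
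\begin{equation}\label{energy}
-\eta(U',\bP')\geq m+c(a^2+b)-C\varepsilon^2 .
\end{equation}

\emph{Step 3: the momentum.} By \eqref{structure} and \eqref{Ta},
\[
16\pi(\bP'-mU')=\int\Lc u=I'+\int_{|x|>r/2}\Phi(z')+O(r^{\frac12-\tau}\|u\|),
\]
where $I'$ is the integral of $\Phi(\bar z'+u)$ over the same annulus. The choice $z'=z$ gives $|I'|\leq C\varepsilon$. Therefore
\[
|\bP'-mU'|^2\leq C\varepsilon^2+Cr^{1-2\tau}(a^2+b).
\]
Splitting $\bP'$ along $U'$ and its orthogonal complement gives $m'\geq-\eta(U',\bP')-C|\bP'-mU'|^2$. Together with \eqref{energy}, this proves $m'\geq m-C\varepsilon^2$ for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume (i). Since $m_\Lambda$ is monotone, $\sum_j2^{jp}(m-m_\Lambda(2^j))<\infty$. Proposition \ref{lower} and $p<4\tau-1$ give the hypothesis of Proposition \ref{expansion}. Hence \eqref{star} holds, which is (ii).

Assume (ii). By Fubini's theorem $\int^\infty r^{p-1}\varepsilon(r)^2dr<\infty$, and Proposition \ref{upper} gives (i).
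\end{proof}

For time-symmetric data, the Hawking mass takes the place of Proposition \ref{upper}. Write $g_m=(1+\frac m{2|x|})^4\delta$ and $|h|_*=|(h,0)|_*$.

\begin{lem}\label{hawking}
In a chart as in Theorem \ref{T2}(c), $\int^\infty s^{p-1}|m-m_H(S_s)|\,ds<\infty$.
\end{lem}

\begin{proof}
The Hawking mass of $S_s$ depends only on $h$ and $\partial h$ along $S_s$, and it equals $m$ when $h=0$. Hence
\[
m_H(S_s)=m+\ell_s(h)+O\Big(s\int_{S_s}|h|_*^2\Big),
\]
where $\ell_s$ is linear and rotation invariant. A spherically symmetric metric with area radius $\mathsf r(s)$ satisfies $\frac d{ds}m_H(S_s)=\frac14\mathsf r^2\mathsf r'R$. Linearise this identity at $g_m$ and apply it to the rotational average of $h$. This gives
\[
\frac d{ds}\ell_s(h)=\phi(s)\int_{S_s}DR_{g_m}(h),\qquad\phi(s)=\frac1{16\pi}+O_1(s^{-1}).
\]
We have $\ell_s(h)^2\leq Cs^2\int_{S_s}|h|_*^2$. Since $|h|_*\in L^2(1)$, this tends to zero along a sequence $s\to\infty$. Also
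\[
DR_{g_m}(h)=R_g+\partial_i\big(O(|x||h|_*^2)\big)+O(|h|_*^2).
\]
Integrating inwards from infinity along that sequence, we find
\[
|m-m_H(S_s)|\leq C\int_{|x|>s}\big(R_g+|h|_*^2\big)+Cs\int_{S_s}|h|_*^2 .
\]
It remains to multiply by $s^{p-1}$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We use the theorem of Huisken and Ilmanen \cite{HI} (see \cite{BFM} for decay $\tau>\frac12$): in a complete AE $3$-manifold with $R\geq0$, the Hawking mass of a connected outer-minimising boundary is at most the ADM mass.

Note also that an outer-minimising surface of $M$ lying in $\Omega_r$ stays outer-minimising in every extension admissible for $m_B(\Omega_r)$. Indeed, intersecting a region with $\Omega_r$ does not increase its perimeter there. Hence, for large $r$, the function $m_B(\Omega_r)\leq m$ is non-decreasing, and $m_B(\Omega_{2^j})\geq m_H(\Sigma_j)$. This proves that (b) implies (a).

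Assume (a). The data given by Proposition \ref{lower} are time-symmetric and admissible for $m_B(\Omega_{2^j})$. So Proposition \ref{expansion} applies, and $\gamma=\frac{2m}{|x|}\delta+\mathcal L_{\vec\zeta}\,\delta+h$ with $|h|_*\in L^2(p)$. The map $\bar x=x+\vec\zeta(x)$ is a chart of order $\tau$ near infinity, and $g-\bar x^*g_m=h+O_1(|x|^{-2\tau})$. This gives (c).

Assume (c). The large coordinate spheres of that chart are mean convex, and hence outer-minimising. By Lemma \ref{hawking}, we can choose $\Sigma_j$ among those with radius in $[2^{j-2},2^{j-1}]$ so that (b) holds.
\end{proof}

\section{The center of mass and the angular momentum}\label{S6}

In this section we prove Theorems \ref{T3} and \ref{T4}. Homogeneous fields are cut off radially near the origin. We also cut off $\zeta$, so that a frame $X$ is a spacelike immersion of all of $\R^3$ in Minkowski space.

Put $\mathring z=\mathring z[X]$ and $u=(h,w)=z-\mathring z$. Condition \eqref{RTframe} is equivalent to
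\[
u=z^{(1)}+e,\qquad e\in\Hs(p),
\]
where $z^{(1)}$ has the same homogeneity and parity as $z_U$.

Let $\lambda$ be the Killing data along $X$ of a Killing field $\mathbf Z$ of $\eta$. Since $D\Phi_{\mathring z}^*\lambda=0$, we have $\lambda\cdot D\Phi_{\mathring z}u=\partial_i\mathbb U^i$. The flux $\mathbb U$ is a sum of terms of the forms
\begin{equation}\label{fluxform}
\lambda\otimes(\partial h,w),\qquad\partial\lambda\otimes h,\qquad\lambda\otimes(\partial\mathring\gamma,\mathring\pi)\otimes h,
\end{equation}
with coefficients smooth in $\mathring\gamma$. Fix a radial $\varphi\in C_c^\infty(\R^3)$ equal to one near the origin, and let $\varphi_R=\varphi(\cdot/R)$. We define $\mathcal Q(X,\mathbf Z)=\lim_{R\to\infty}\mathcal Q_R$, where
\begin{equation}\label{charge}
16\pi\,\mathcal Q_R=-\int\partial_i\varphi_R\,\mathbb U^i=\int\varphi_R\,\lambda\cdot D\Phi_{\mathring z}u .
\end{equation}
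This is an average of the fluxes of $\mathbb U$ through the spheres of radius comparable to $R$.

We have $\lambda=\lambda_0+O_1(|x|^{1-\tau})$ with $\lambda_0$ linear in $x$. Let $\mathfrak b$ be the symmetric bilinear expression given by
\[
\mathfrak b(u,u)=\lambda_0\cdot\fq_2(u)-\partial_i\lambda_0\cdot\fa_2^i(u),\qquad\text{so that}\qquad|\mathfrak b(u,u')|\leq C\jx|u|_*|u'|_* .
\]

\begin{lem}\label{converge}
Let $X$ be an RT frame of order $p$, and assume $|x|\mu\in L^1$. Then $16\pi\mathcal Q_R-2\int\varphi_R\,\mathfrak b(z^{(1)},e)$ converges as $R\to\infty$. If $p>1$, then $\mathcal Q_R$ converges.
\end{lem}

\begin{proof}
Insert \eqref{Tc} in \eqref{charge} and integrate by parts. Since $|u|_*^2\leq C\jx^{-4}+2|e|_*^2$, the function $\jx^{1-\tau}|u|_*^2$ is integrable. So is $\jx|\Phi(z)|$, by the DEC. Thus, for some $F\in L^1$,
\[
16\pi\mathcal Q_R=\int\varphi_R\big(\mathfrak b(u,u)+F\big)-\int\partial_i\varphi_R\,\lambda_0\cdot\fa_2^i(u)+o(1).
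\]
In both integrands the part quadratic in $z^{(1)}$ is odd, and integrates to zero. The rest of the second integral tends to zero, because $R\int_{|x|\sim R}|e|_*^2\to0$. The term $\mathfrak b(e,e)$ is integrable. This proves the first claim. For the second, $|\mathfrak b(z^{(1)},e)|\leq C\jx^{-1}|e|_*$, which is integrable when $p>1$ by the Cauchy--Schwarz inequality.
\end{proof}

The same estimates give two further facts. First, a change of chart alters $\varphi_R$ by $O_1(R^{-\tau})$ on $\{|x|\sim R\}$ and alters $z^{(1)}$ by an element of $\Hs(p)$. It therefore affects neither the notion of RT frame nor the charges. Second, for $X=(0,x)$ the choices $\lambda=(x^k,0)$ and $\lambda=(0,Y)$ give the averaged limits of \eqref{CJ}, the former multiplied by $E$. Indeed, $\pi^{ij}$ differs from $K_{ij}-\tr_gK\,g_{ij}$ by a term of the same form as $\fa$, whose averaged flux tends to zero.

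\begin{lem}\label{super}
Let $\theta\in C^{3,\alpha}_{1-\tau}$. Suppose that $\Delta\theta-f\in L^2(p)$, where $f$ is smooth, odd and homogeneous of degree $-2$. Then $\partial^2(\theta-\theta^{(0)})\in L^2(p)$ for a smooth odd $\theta^{(0)}$, homogeneous of degree zero.
\end{lem}

\begin{proof}
The function $f$ has mean zero on $S^2$. Inverting the Laplacian of the sphere gives an odd $\theta^{(0)}$ with $\Delta\theta^{(0)}=f$ near infinity. Then $\partial^2(\theta-\theta^{(0)})$ lies in $L^2$ and its trace lies in $L^2(p)$, so Lemma \ref{potential} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{slice} and \eqref{star}, the frame of Theorem \ref{T1} is an RT frame with $z^{(1)}=z_U$. Lemma \ref{converge} gives the existence of the charges in every RT frame.

Let $X$ and $X'=X+\theta$ be two RT frames. By \eqref{slice}, $\G\theta$ equals $z^{(1)}-z'^{(1)}$ modulo $\Hs(p)$. If $\G\theta=(h,w)$, then
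\begin{equation}\label{gaugelap}
\Delta\vec\theta=\dv h-\tfrac12\partial\tr h,\qquad2\Delta\theta^0=\tr w .
\end{equation}
So Lemma \ref{super} applies to $\theta$. Since $p>1$, we may use Hardy's inequality twice and obtain $\theta=c+\theta^{(0)}+\theta'$ with $c$ constant and $[\theta']\in L^2(p)$. Here
\[
[\theta']=|\partial^2\theta'|+\jx^{-1}|\partial\theta'|+\jx^{-2}|\theta'| .
\]
Replacing $X$ by $X+c$, we may assume $c=0$.

Let $X_s=X+s\theta$ and $u_s=z-\mathring z[X_s]$, so that $u_s\approx(1-s)u_0+su_1$ uniformly for $s\in[0,1]$. Differentiate the first expression in \eqref{charge} with respect to $s$. The variation of $u_s$ contributes nothing, because it solves the linearised constraints at $\mathring z[X_s]$ on all of $\R^3$.

What remains is the variation of $\lambda$ and $\mathring z$ in \eqref{fluxform}. Now $\lambda$ is linear in $\mathbf Z(X_s)$, with coefficients smooth in $\partial X_s$. The remaining term is thus bilinear in $(\theta,u_s)$ and bounded by
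\[
CR\int_{|x|\sim R}[\theta]\,|u_s|_*=O(1).
\]
Replacing $X_s$ by $(0,x)$ in its coefficients, and $\mathbf Z$ by its linear part, costs $O(R^{-\tau})$. Replacing $\theta$ by $\theta^{(0)}$ and $u_s$ by its homogeneous part costs $o(1)$.

After these replacements, the factors $\lambda$, $(\partial h,w)$ and $(\partial\mathring\gamma,\mathring\pi)$, and their variations, are odd. The factors $\partial\lambda$, $h$ and $\mathring\gamma$, and their variations, are even. Each term in \eqref{fluxform} is then even, while $\partial\varphi_R$ is odd, so the integral vanishes. Hence $\frac d{ds}\mathcal Q_R(X_s,\mathbf Z)\to0$ uniformly in $s$, and $\mathcal Q(X',\mathbf Z)=\mathcal Q(X,\mathbf Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Theorem \ref{T1}, \eqref{star} holds in the harmonic chart. Harmonicity and the hypothesis on $\tr_gK$ give
\begin{equation}\label{gauge}
\dv\gamma-\tfrac12\partial\tr\gamma=O(\jx^{-1-2\tau}),\qquad\tr\pi\in L^2(p).
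\end{equation}
By \eqref{star}, \eqref{gaugelap} and the parity of $z_U$, Lemma \ref{super} applies to $\zeta$. Hence $z=z^{(1)}+e$, with $z^{(1)}=z_U+\G\zeta^{(0)}$ and $e\in\Hs(p)$. So $(0,x)$ is an RT frame, and Lemma \ref{converge} settles the case $p>1$.

Let $p=1$ and $P=0$. Then $z^{(1)}=(\gamma^{(1)},0)$ is rotation invariant. By Lemma \ref{converge}, it suffices to show that $\int\varphi_R\,\mathfrak b(z^{(1)},e)$ converges. For $\lambda_0=(0,Y)$, the formula for $\Phi_i$ gives $\mathfrak b(z,z)=\pi\cdot\mathcal L_Y\gamma$. Hence $\mathfrak b(z^{(1)},e)=0$, and the angular momentum exists.

For $\lambda_0=(x^k,0)$ with $k=1,2,3$, the three integrals define a linear $SO(3)$-equivariant map from $\gamma-\gamma^{(1)}$ to $\R^3$. They therefore depend only on the isotypic component $\gamma_1$ of $\gamma$ belonging to the vector representation. The projection $\gamma\mapsto\gamma_1$ is an average over $SO(3)$ against a character. It preserves decay and commutes with the flat operators.

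At any frequency, the Fourier transform of $\gamma_1$ has weights $0,\pm1$ under rotations about that frequency. Trace-free transverse tensors have weights $\pm2$. Thus $\gamma_1^{TT}=0$, and the proof of Lemma \ref{TT} gives
\[
\gamma_1=\mathcal L_{\vec\theta}\,\delta+\gamma^c,\qquad\gamma^c=-\tfrac12\Pi\Delta^{-1}\Lc_0\gamma_1 .
\]
Fix $1<p'<4\tau-1$. The function $\Lc_0\gamma_1$ is $O(\jx^{-2-2\tau})$ and has integral zero, so $\partial\gamma^c\in L^2(p')$ by Lemma \ref{potential}. Then \eqref{gaugelap} and \eqref{gauge} give $\Delta\vec\theta\in L^2(p')$, and hence $\partial\gamma_1\in L^2(p')$. It follows that $\mathfrak b(z^{(1)},(\gamma_1,0))$ is integrable, which completes the proof.
\end{proof}

\begin{remark}\label{pointwise}
Suppose that $\gamma=O_l(|x|^{-\tau})$ and $K=O_l(|x|^{-1-\tau})$ for every $l$. By Lemma \ref{potential} and Schauder estimates, the same holds in the chart constructed for Theorem \ref{T2} and in harmonic charts. Interpolating on dyadic annuli between these bounds and the integral ones gives, for every $\epsilon>0$ and every $l$,
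\[
h=O_l(|x|^{-\frac{1+p}2+\epsilon}),\qquad k=O_l(|x|^{-\frac{3+p}2+\epsilon}),\qquad\mu=O(|x|^{-3-p+\epsilon}).
\]
Here $h$ and $k$ are the remainders in Theorem \ref{T2}(c) and in \eqref{RTframe}. For $p>1$ these are the pointwise RT conditions of \cite{BOM}. The proof of Lemma \ref{converge} then works with the indicator function of $B_R$ in place of $\varphi_R$.
\end{remark}

\begin{remark}\label{sharp}
The order $p=1$ in Theorem \ref{T4} is optimal. On $\R^3$ take $K=0$ and $g=\phi^4\delta$, where $\phi\to1$ and $-\Delta\phi\geq0$ is smooth and equal to $(2+x^1/|x|)|x|^{-4}$ for large $|x|$. Then $\phi=1+\frac m{2|x|}+O_\infty(|x|^{-2}\log|x|)$. Proposition \ref{upper} gives $m-m_\Lambda(r)=O(r^{-1})$, so all moments of order less than one are finite. In a harmonic chart, every term in the proof of Lemma \ref{converge} converges except $\int\varphi_R\,x^1\Phi_0$, which grows like $\log R$. Hence the COM diverges.
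\end{remark}

\end{document}
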